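# A St. Petersburg proof of the Hart–Nisan theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hart and Nisan proved that, for two correlated goods, the optimal revenue can be infinite while deterministic mechanisms earn at most 1. We give a one-page proof from the definitions. The example is
$$X=2^n\bigl(1,\ n\sqrt2 \bmod 1\bigr)\quad\text{with probability }2^{-n},\qquad n=1,2,\dots$$
No menu entry earns more than 4 from this buyer, while an explicit menu with $m$ entries earns at least $m^{1/3}/32$. This also improves Hart and Nisan's growth rate of $m^{1/7}$. A separate short argument shows that the exponent $1/3$ is optimal, and that the optimal exponent for $k$ goods is $(k-1)/(k+1)$.

## 1. Introduction

### The theorem

A seller offers $k$ goods to one additive buyer. The buyer's vector of values, or *type*, is a random variable $X$ in $\mathbb R_+^k$. A *mechanism* assigns to each type $x$ an allocation $q(x)\in[0,1]^k$ and a payment $s(x)\ge0$ such that, for all $x,y$,
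$$q(x)\cdot x-s(x)\ge 0\quad\text{(IR)},\qquad q(x)\cdot x-s(x)\ge q(y)\cdot x-s(y)\quad\text{(IC)}.$$
Its revenue is $\mathbb E[s(X)]$, and its *menu* is the set of nonzero pairs $(q(x),s(x))$. Conversely, any finite list of (allocation, price) pairs defines a mechanism: the buyer takes a best entry or buys nothing, with ties broken in any fixed order.

We write $\mathrm{Rev}(X)$ for the supremum of the revenue over all mechanisms. The restricted suprema are $\mathrm{Rev}_{[m]}(X)$ for menus with at most $m$ entries, $\mathrm{DRev}(X)$ for deterministic mechanisms (those with $q(x)\in\{0,1\}^k$), and $\mathrm{BRev}(X)=\sup_p p\cdot\mathbb P[\sum_iX_i\ge p]$ for selling the bundle. Multiplying $X$ by a positive constant multiplies all of these by that constant.

The main theorem of Hart and Nisan is the following.

**Theorem A** ([4, Theorem A]). *Let $k\ge2$.*

1. *None of these classes guarantees a positive fraction of $\mathrm{Rev}(X)$ for all $X$: selling the bundle, selling separately, deterministic mechanisms, and mechanisms whose menu size is at most a fixed number.*
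2. *For every $\varepsilon>0$ there is an $X$ with values in $[0,1]^k$ and $\mathrm{DRev}(X)<\varepsilon\,\mathrm{Rev}(X)$.*
3. *There is an $X$ with $\mathrm{DRev}(X)=1$ and $\mathrm{Rev}(X)=\infty$.*

### Previous proofs

Briest, Chawla, Kleinberg and Weinberg [2] found the first unbounded gap, for a unit-demand buyer. Their original argument packs points on a sphere and needs $k\ge4$. The journal version covers $k\ge3$ and leaves $k=2$ open.

Hart and Nisan [4] settled $k=2$. They first prove an integral formula for the largest ratio of a mechanism's revenue to $\mathrm{BRev}$ (Theorem 5.1). For parts 1 and 2 they apply it to a lexicographically ordered grid, obtaining a ratio of order $\log m$ (Proposition 6.1).

For part 3 they give a general conversion from point sequences to valuations (Proposition 7.1). They then construct infinitely many concentric shells, the $N$-th with about $N^{3/4}$ points and radius proportional to $\sum_{\ell\le N}\ell^{-3/2}$ (Proposition 7.5). This also yields their Theorem C:
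$$c\,m^{1/7}\le \sup_X\frac{\mathrm{Rev}_{[m]}(X)}{\mathrm{BRev}(X)}\le m .$$
They remark that they do not think $1/7$ is tight.

Psomas, Schvartzman and Weinberg gave two further two-good constructions with additional properties [5, 6]. Both use infinitely many shells or layers, tuned so that one series converges while another diverges. I know of no simpler earlier proof than these.

### What is new

Put
$$a_n=n\sqrt2-\lfloor n\sqrt2\rfloor\in[0,1),\qquad x_n=2^n(1,a_n)\qquad(n=1,2,\dots).$$

**Theorem 1.** *Let $X=x_n$ with probability $2^{-n}$. Then for every $m\ge1$,*
$$\frac{m^{1/3}}{32}\ \le\ \mathrm{Rev}_{[m]}(X)\ \le\ 4m .$$

This one example gives all three parts of Theorem A, and the lower bound of Theorem C with $1/3$ in place of $1/7$. The proof rests on completing a square and on the irrationality of $\sqrt2$. It needs no integral formula, conversion lemma, shells or trigonometric estimates, and the only infinite series in it is geometric.

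Section 2 contains the entire proof. Section 3 adds remarks, and Section 4 shows that the exponent $1/3$ is best possible.

Several ideas are inherited. Types of size $2^n$ with probability $2^{-n}$, as in the St. Petersburg game, are used in [2]. From [4] come the ideas that the allocations should move slowly outward and that a type need only reject the *cheaper* entries. Inequality (1) below is Liouville's classical estimate, and identity (3) is the one behind the quadratic scoring rule [1]. The new step is to replace the shells by one irrational rotation along a parabola, and to keep the valuation fixed while the finite menu varies.

## 2. The proof

### Proof of Theorem 1

**Upper bound.** Consider any entry of any menu, and let $n$ be the least index such that $x_n$ chooses it. By IR its price is at most $2^n(1+a_n)\le2^{n+1}$. It is chosen with probability at most $2^{-n}+2^{-n-1}+\dots=2^{1-n}$. So each entry earns at most 4.

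**Lower bound.** Let $j<n$ and $d=n-j$. Then $a_n-a_j=d\sqrt2-b$ for an integer $b$ with $0\le b<d\sqrt2+1$. Since $2d^2-b^2$ is a nonzero integer,
$$|a_n-a_j|=\frac{|2d^2-b^2|}{d\sqrt2+b}\ \ge\ \frac1{4d}. \tag{1}$$
Put $\delta=m^{-2/3}/16$. Then
$$\frac{n-j}{m}+(a_n-a_j)^2\ \ge\ \delta . \tag{2}$$
Indeed, if $d\ge m^{1/3}$ the first term is at least $\delta$, and otherwise the second is, by (1).

Now offer, for $n=1,\dots,m$, the allocation
$$g_n=\Bigl(\tfrac12\bigl(1-a_n^2+\tfrac nm\bigr),\ a_n\Bigr)\in[0,1]^2\qquad\text{at the price}\qquad p_n=2^{n-1}\delta .$$
Completing the square, the value of entry $j$ to type $x_n$ is
$$g_j\cdot x_n=2^{n-1}\Bigl(1+a_n^2+\frac jm-(a_n-a_j)^2\Bigr). \tag{3}$$

Fix $n\le m$. By (3), $g_n\cdot x_n>2^{n-1}>p_n$, so type $x_n$ strictly prefers entry $n$ to buying nothing. It also strictly prefers entry $n$ to every entry $j<n$, because (3) and (2) give
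$$g_n\cdot x_n-g_j\cdot x_n=2^{n-1}\Bigl(\frac{n-j}m+(a_n-a_j)^2\Bigr)\ \ge\ p_n\ >\ p_n-p_j .$$
The prices increase with the index, so type $x_n$ pays at least $p_n$. The revenue is therefore at least
$$\sum_{n=1}^m2^{-n}p_n=\frac{m\delta}2=\frac{m^{1/3}}{32}.\qquad\blacksquare$$

### Proof of Theorem A

For $k>2$, pad $x_n$ and $g_n$ with zeros; the proof above is unchanged. Selling the bundle and selling separately are deterministic, and a deterministic mechanism has at most $2^k-1$ entries.

Hence $\mathrm{DRev}(X)\le4(2^k-1)$. Also $\mathrm{DRev}(X)\ge1$, by selling the first good at price 1. On the other hand $\mathrm{Rev}(X)\ge m^{1/3}/32$ for every $m$, so $\mathrm{Rev}(X)=\infty$. The valuation $X/\mathrm{DRev}(X)$ proves part 3.

Next let $Y_m=X$ when $X\in\{x_1,\dots,x_m\}$, and $Y_m=0$ otherwise. Each entry still earns at most 4, since type 0 pays nothing. The menu above still earns at least $m^{1/3}/32$, since we counted only the payments of $x_1,\dots,x_m$. So for every fixed $r$,
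$$\frac{\mathrm{Rev}_{[r]}(Y_m)}{\mathrm{Rev}(Y_m)}\le\frac{128\,r}{m^{1/3}}\longrightarrow0\qquad(m\to\infty).$$
The ratio is the same for $2^{-m}Y_m$, which takes values in $[0,1]^k$. This proves parts 1 and 2. $\blacksquare$

## 3. Remarks

**Why it works.** Up to a constant factor, the revenue is $m$ times the margin $\delta$ in (2). The drift $n/m$ alone gives a margin of $1/m$, and hence only constant revenue. But the drift is weak only when $j$ is close to $n$. In that case the rotation keeps $a_j$ far from $a_n$, and the squared term supplies the margin.

**Any irrational number suffices for Theorem A.** Replace $\sqrt2$ by an irrational $\alpha$. Given an integer $D\ge1$, let $\eta=\min_{1\le d\le D}\operatorname{dist}(d\alpha,\mathbb Z)^2\in(0,1)$, and choose $m\ge D/\eta$. Then (2) holds with $\delta=D/m$: use the first term if $n-j\ge D$, and the second otherwise. The menu earns at least $m\delta/2=D/2$.

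**A single mechanism earns infinite revenue.** Let $(q^i,s^i)$ be the mechanism of Section 2 with $m=8^i$, and put $(q,s)=\sum_{i\ge1}2^{-i}(q^i,s^i)$. The sum converges because $0\le s^i(x)\le\|x\|_1$. Averaging preserves the linear constraints IR and IC. The revenue is at least $\sum_i2^{-i}\cdot2^i/32=\infty$.

**Unit demand.** Halve every $g_n$ and $p_n$. The buyer's choices do not change, and each allocation now has total probability at most 1, as required in the model of [2]. So lotteries earn unbounded revenue from a unit-demand buyer with values $X$, while two item prices earn at most 8.

## 4. The exponent is optimal

This section is not needed for Theorem A. It closes the gap in Theorem C of [4] for every fixed number of goods.

**Theorem 2.** *For each $k\ge2$ there are constants $c_k,C_k>0$ such that, for all $m\ge1$,*
$$c_k\,m^{\frac{k-1}{k+1}}\ \le\ \sup_X\frac{\mathrm{Rev}_{[m]}(X)}{\mathrm{BRev}(X)}\ \le\ C_k\,m^{\frac{k-1}{k+1}},$$
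*where $X$ ranges over the $k$-good valuations with $0<\mathrm{BRev}(X)<\infty$.*

In particular, the valuation of Theorem 1 has $\mathrm{Rev}_{[m]}(X)=\Theta(m^{1/3})$. Up to a constant factor, it is a worst case among two-good valuations for all $m$ simultaneously.

The grouping by prices below follows [6]. The packing of caps is in the spirit of Dudley's approximation of convex bodies [3]. We write $|\cdot|$ for the Euclidean norm.

**Proof of the upper bound.** Scale so that $\mathrm{BRev}(X)=1$, and let $(q,s)$ have at most $m$ entries. For $i\in\mathbb Z$ let
$$T_i=\{x:2^i<s(x)\le2^{i+1}\}.$$
At most $m$ of these sets are nonempty, and we consider only those indices.

Put $R=\sqrt k$. By IR, every $x\in T_i$ satisfies $R|x|>2^i$. So we can choose $z_i\in T_i$ with $|z_i|\le2\inf_{x\in T_i}|x|$. Set
$$h_i=q(z_i),\qquad u_i=\frac{z_i}{|z_i|},\qquad \delta_i=\frac{2^{i-1}}{|z_i|}\le \frac R2 .$$
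Every type in $T_i$ values the bundle at $|z_i|/2$ or more, so $\mathbb P[X\in T_i]\le2/|z_i|$. Therefore
$$\mathbb E[s(X)]\le\sum_i2^{i+1}\cdot\frac2{|z_i|}=8\sum_i\delta_i. \tag{4}$$
For $j\le i-2$, IC gives $(h_i-h_j)\cdot z_i\ge s(z_i)-s(z_j)>2^{i-1}$, that is,
$$(h_i-h_j)\cdot u_i>\delta_i. \tag{5}$$

Consider the caps
$$K_i=\{w\in\mathbb R^k:\ |w-h_i|\le R,\ \ (w-h_i)\cdot u_i\ge R-\delta_i\}.$$
If $j\le i-2$ and $w\in K_j$, then by (5),
$$(w-h_i)\cdot u_i=(w-h_j)\cdot u_i-(h_i-h_j)\cdot u_i<R-\delta_i,$$
so $w\notin K_i$. Thus no point lies in more than two caps. All the caps lie in the ball of radius $2R$ about the origin, so their volumes sum to at most twice the volume of that ball.

The cap $K_i$ contains a cone of height $\delta_i$ whose base is a $(k-1)$-dimensional ball of radius $\sqrt{\delta_i(2R-\delta_i)}\ge\sqrt{\delta_i}$. Its volume is therefore at least $\delta_i^{(k+1)/2}$ times a positive constant depending only on $k$. Hence $\sum_i\delta_i^{(k+1)/2}\le A_k$ for a constant $A_k$. There are at most $m$ terms, so Hölder's inequality gives
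$$\sum_i\delta_i\le A_k^{2/(k+1)}\,m^{(k-1)/(k+1)}.$$
Together with (4), this proves the upper bound.

**Proof of the lower bound.** We repeat Section 2 with a periodic sequence. Let $N=\lfloor m^{1/(k+1)}\rfloor$ and $M=N^{k+1}\le m$. Let $a_1,a_2,\dots$ run cyclically through the $N^{k-1}$ points of the grid $\{0,\frac1N,\dots,\frac{N-1}N\}^{k-1}$.

Let $X$ equal $x_n=2^n(1,a_n)\in\mathbb R_+^k$ with probability $2^{-n}$. If $x_n$ is the first type to buy the bundle at a given price, that price earns at most $k2^n\cdot2^{1-n}$. So $\mathrm{BRev}(X)\le2k$.

For $n=1,\dots,M$, offer
$$g_n=\frac1k\Bigl(k-1-|a_n|^2+\frac nM,\ 2a_n\Bigr)\in[0,1]^k\qquad\text{at the price}\qquad p_n=\frac{2^n}{kN^2}.$$
Then $g_n\cdot x_n>2^n(k-1)/k\ge p_n$. For $j<n$,
$$(g_n-g_j)\cdot x_n=\frac{2^n}k\Bigl(\frac{n-j}M+|a_n-a_j|^2\Bigr)\ge p_n,$$
because either $|a_n-a_j|\ge1/N$, or $a_n=a_j$ and $n-j\ge N^{k-1}$.

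As before, each type $x_n$ with $n\le M$ pays at least $p_n$. The revenue is at least $M/(kN^2)=N^{k-1}/k$. Since $N\ge\frac12m^{1/(k+1)}$, the lower bound follows. $\blacksquare$

## References

[1] G. W. Brier, Verification of forecasts expressed in terms of probability, *Monthly Weather Review* 78 (1950), 1–3.

[2] P. Briest, S. Chawla, R. Kleinberg and S. M. Weinberg, Pricing lotteries, *Journal of Economic Theory* 156 (2015), 144–174. Earlier version: Pricing randomized allocations, SODA 2010, arXiv:0904.2400.

[3] R. M. Dudley, Metric entropy of some classes of sets with differentiable boundaries, *Journal of Approximation Theory* 10 (1974), 227–236.

[4] S. Hart and N. Nisan, Selling multiple correlated goods: Revenue maximization and menu-size complexity, *Journal of Economic Theory* 183 (2019), 991–1029. arXiv:1304.6116.

[5] A. Psomas, A. Schvartzman and S. M. Weinberg, Smoothed analysis of multi-item auctions with correlated values, EC 2019. arXiv:1811.12459.

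[6] A. Psomas, A. Schvartzman and S. M. Weinberg, On infinite separations between simple and optimal mechanisms, NeurIPS 2022. arXiv:2205.13039.
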